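\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Beyond Gaussian mixtures: entropy and moment inequalities under log-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random vector in $\R^d$ is called \emph{strongly super-Gaussian} if its density is a log-convex function of $|x|^2$. Gaussian mixtures are the special case in which this function is completely monotonic. We show that the larger class is closed under convolution and that, for independent summands from it, every R\'enyi entropy power of order $\alpha\geq1$ of a weighted sum is concave in the squared weights. This removes the mixture assumption from the entropy comparison of Eskenazis, Nayar and Tkocz and from its refinement by Eskenazis and Gavalakis. The class is maximal: the concavity theorem fails if any other rotationally invariant density is added to it. We also obtain sharp Khintchine inequalities for this class, and we show that the analogous comparison for Fisher information is false even for mixtures of two Gaussians.
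\end{abstract}

\maketitle

\section{Introduction}

Sharp comparisons between different weighted sums of independent random variables are known only for a few classes of distributions. One of the most useful is the class of \emph{Gaussian mixtures}, the products $YZ$ of a positive random variable $Y$ and an independent standard Gaussian $Z$. Eskenazis, Nayar and Tkocz \cite{ENT18} proved that the moments and entropies of weighted sums of i.i.d.\ Gaussian mixtures are monotone with respect to majorization of the squared weights. Their arguments start by conditioning on the factors $Y$, which makes the sum Gaussian.

By Bernstein's theorem, an even density $f$ is that of a Gaussian mixture exactly when $x\mapsto f(\sqrt x)$ is completely monotonic \cite[Theorem~2]{ENT18}. This prescribes the signs of infinitely many derivatives and forces $f$ to be analytic away from the origin. Our aim is to show that a single condition of second order is enough (Theorem \ref{thm:entropy}), and that it defines a maximal class (Theorem \ref{thm:max}).

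Throughout, $|\cdot|$ is the Euclidean norm, and the \emph{profile} of a radial function $f$ on $\R^d$ is the function $F$ such that $f(x)=F(|x|^2/2)$. For $d=1$, radial means even.

\begin{definition}
A probability density on $\R^d$ is strongly super-Gaussian if it is radial and its profile is positive and log-convex on $(0,\infty)$. We denote the set of these densities by $\cC_d$, and write $X\in\cC_d$ if the random vector $X$ has a density in $\cC_d$.
\end{definition}

The name comes from signal processing, see \cite{PKM10}. Gaussian mixtures belong to $\cC_d$ by H\"older's inequality. Up to normalization, the class is also closed under pointwise maxima and under integrable positive powers. On the line it contains, for instance, the densities proportional to
\begin{equation}\label{eq:examples}
e^{-\min\{x^2,|x|\}},\qquad e^{-\frac12x^2+\frac12(|x|-1)_+^2},\qquad \max\big\{e^{-x^2},\tfrac12e^{-x^2/2}\big\},
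\end{equation}
the second of which is Huber's density from robust statistics. None of the three is analytic on $(0,\infty)$, so none is a Gaussian mixture.

That Gaussian mixtures are closed under independent sums is evident from their definition. For $\cC_d$ there is no variable to condition on, but the property persists.

\begin{theorem}\label{thm:closure}
If $f,g\in\cC_d$, then $f*g\in\cC_d$.
\end{theorem}

This may be viewed as a continuous relative of the theorem of Davenport and P\'olya \cite{DP49} that binomial convolution preserves log-convexity of sequences. The corresponding statement for log-concave profiles is false, as the sum of two i.i.d.\ symmetric uniform variables shows. The proof, given in Section \ref{sec:2}, replaces the mixing measure by a measure with values in positive semidefinite $2\times2$ matrices. The same device yields the moment and entropy inequalities below.

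We use the following notation. Given independent random vectors $X_1,\ldots,X_n$, put
$$S_t=\sum_{i=1}^n\sqrt{t_i}\,X_i,\qquad t\in\Omega_n=[0,\infty)^n\setminus\{0\}.$$
Our summands are symmetric, so nothing is lost by taking nonnegative weights. We write $t\preceq t'$ if $t$ is majorized by $t'$, that is, if $t$ is a convex combination of the vectors obtained by permuting the coordinates of $t'$. A permutation invariant convex function preserves this order.

\subsection{Sharp Khintchine-type inequalities}
For i.i.d.\ Gaussian mixtures on the line, the monotonicity of $\E|S_t|^p$ with respect to $\preceq$ is \cite[Theorem~3]{ENT18}; see also Averkamp and Houdr\'e \cite[Proposition~2.6]{AH03}. Malliaris \cite{Mal25} obtained comparisons and sharp Khintchine inequalities beyond Gaussian mixtures by imposing positivity and a log-convexity condition on the \emph{Fourier transform} of the density. Members of $\cC_1$ need not satisfy these assumptions. For example, the Fourier transform of the first function in \eqref{eq:examples} changes sign, because of the corners at $\pm1$. We prove joint convexity for all convex test functions, with summands that need not have the same law.

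\begin{theorem}\label{thm:convex}
Let $X_1,\ldots,X_n\in\cC_d$ be independent and let $\varphi:(0,\infty)\to[0,\infty)$ be convex. Then the function
$$\Omega_n\ni t\longmapsto\E\,\varphi\big(|S_t|^2/2\big)\in[0,\infty]$$
is convex.
\end{theorem}

\begin{corollary}\label{cor:khin}
Let $X_1,\ldots,X_n\in\cC_d$ be i.i.d.\ and let $p\in(-d,0)\cup[2,\infty)$. Then
\begin{equation}\label{eq:schurmoments}
t\preceq t'\ \Longrightarrow\ \E|S_t|^p\leq\E|S_{t'}|^p.
\end{equation}
If $\E|X_1|^2<\infty$, $G$ is a centered Gaussian vector with the covariance of $X_1$, and $\sum_i t_i=1$, then
\begin{equation}\label{eq:khin}
\E|G|^p\leq\E|S_t|^p\leq\E|X_1|^p.
\end{equation}
For $p\in(0,2)$ all these moment inequalities are reversed. When $\E|X_1|^p<\infty$, the bounds in \eqref{eq:khin} are the best ones that do not depend on $n$ and $t$.
\end{corollary}

\subsection{Entropy comparison}
For a random vector $X$ in $\R^d$ with density $f$, the R\'enyi entropies are
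$$h_\alpha(X)=\frac1{1-\alpha}\log\int f^\alpha\quad(\alpha\neq1,\infty),\qquad h_1(X)=-\int f\log f,\qquad h_\infty(X)=-\log\|f\|_\infty,$$
and the entropy powers are $N_\alpha(X)=e^{2h_\alpha(X)/d}$. For $\alpha>1$ the entropy always exists in $[-\infty,\infty)$. We say that the Shannon entropy $h_1(X)$ exists if the positive or the negative part of $f\log f$ is integrable. This is the case, for instance, if $X$ has finite variance.

The entropy theorem of Eskenazis, Nayar and Tkocz \cite[Theorem~8]{ENT18} states that for i.i.d.\ Gaussian mixtures on the line and $\alpha\geq1$,
\begin{equation}\label{eq:schur}
t\preceq t'\ \Longrightarrow\ h_\alpha(S_t)\geq h_\alpha(S_{t'}).
\end{equation}
Eskenazis and Gavalakis \cite[Theorem~2]{EG24} strengthened this by showing that $t\mapsto h_\alpha(S_t)$ is concave on the simplex for arbitrary independent Gaussian mixtures.

Such results require some structure. The implication \eqref{eq:schur} can fail for symmetric log-concave summands \cite{MNT20}. Even for two i.i.d.\ log-concave summands, the concavity of Shannon entropy conjectured in \cite{BNT16} was recently disproved by Luo \cite{Luo26}. The weaker assertion that equal weights maximize Shannon entropy has been established for certain specific laws: for gamma laws under a restriction on the shape parameter \cite{BNZ21}, and for the uniform law by Pang ($n\geq150$) and Ky (the remaining $n$), see \cite{Ky26}. Our main result is the following.

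\begin{theorem}\label{thm:entropy}
Let $X_1,\ldots,X_n\in\cC_d$ be independent and let $\alpha\in[1,\infty]$. Then $t\mapsto N_\alpha(S_t)$ is concave on $\Omega_n$. For $\alpha=1$ this means that the concavity inequality holds whenever the three entropies in it exist.
\end{theorem}

\begin{corollary}\label{cor:entropy}
Let $X_1,\ldots,X_n\in\cC_d$ be independent and let $\alpha\in[1,\infty]$. Whenever the entropies involved exist,
\begin{equation}\label{eq:epi}
N_\alpha(X_1+\cdots+X_n)\geq N_\alpha(X_1)+\cdots+N_\alpha(X_n),
\end{equation}
and if the $X_i$ are identically distributed, then \eqref{eq:schur} holds. In particular, in the latter case equal weights maximize $h_\alpha(\sum_i a_iX_i)$ over unit vectors $(a_1,\ldots,a_n)$.
\end{corollary}

For general densities and $\alpha>1$, inequality \eqref{eq:epi} holds only up to a constant factor, see \cite{BC15}. The new content of Theorem \ref{thm:entropy} is the class of summands. For Gaussian mixtures, the passage from the argument of \cite{EG24} to entropy powers is just a matter of homogeneity. The results of these two subsections are proved in Section \ref{sec:3}.

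\subsection{Optimality}
Can log-convexity be relaxed further? The next theorem shows that it can be recovered from the conclusion of either Theorem \ref{thm:convex} or Theorem \ref{thm:entropy}. No smoothness, unimodality or moment assumption is made.

\begin{theorem}\label{thm:max}
Let $X$ be a random vector in $\R^d$ with a radial density, let $Z$ be an independent standard Gaussian vector, and put $T_t=\sqrt{t_1}X+\sqrt{t_2}Z$ for $t\in(0,\infty)^2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X\in\cC_d$.
\item[(ii)] For every $\alpha\in(1,\infty)$ and every $R\in\cC_d$ with bounded density, independent of $(X,Z)$, the function $t\mapsto h_\alpha(T_t+R)$ is concave.
\item[(iii)] For every such $R$, the function $t\mapsto h_\infty(T_t+R)$ is concave.
\item[(iv)] For every convex $\varphi:(0,\infty)\to[0,\infty)$, the function $t\mapsto\E\,\varphi(|T_t|^2/2)$ is convex.
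\end{enumerate}
\end{theorem}

Thus Theorem \ref{thm:entropy} fails, already with three summands, for every class of radial densities that strictly contains $\cC_d$. This concerns the concavity theorem with its full range of orders. We do not claim that log-convexity is necessary for one fixed finite order, or for the i.i.d.\ statement \eqref{eq:schur} alone. Theorem \ref{thm:max} is proved in Section \ref{sec:4}, where we also check that no order $\alpha\in(0,1)$ can be included (Remark \ref{rem:alpha}).

Inequalities for Shannon entropy often come from stronger ones for the Fisher information $I(X)=\int(f')^2/f$. Accordingly, Eskenazis and Gavalakis \cite[Question~3]{EG24} asked which weights minimize the Fisher information of a weighted sum of i.i.d.\ Gaussian mixtures. The analogue of \eqref{eq:schur} would predict equal weights. This is false for every $n\geq2$. In fact, all minimizers can be arbitrarily close to the coordinate directions, which are \emph{maximizers} by the Blachman--Stam inequality.

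\begin{theorem}\label{thm:fisher}
Fix $n\geq2$. For $L>0$ let $X_1,\ldots,X_n$ be i.i.d.\ with law $\frac12\mathcal N(0,1)+\frac12\mathcal N(0,1+L)$, and let $t^{(L)}$ be any minimizer of $I(S_t)$ on the simplex $\{t\in\Omega_n:\sum_it_i=1\}$. Then
$$\lim_{L\to\infty}\ \max_{1\leq i\leq n}t_i^{(L)}=1.$$
\end{theorem}

The proof is in Section \ref{sec:5}.

\section{Proof of Theorem \ref{thm:closure} and a positivity principle}\label{sec:2}

Let $\cR$ be the space of radial Schwartz functions on $\R^d$. It is closed under convolution and under the Fourier transform. By Whitney's theorem \cite{Whi43} that a smooth even function of $x$ is a smooth function of $x^2$, the space $\cR$ consists exactly of the radial functions whose profile is smooth on $[0,\infty)$ and decreases rapidly together with all its derivatives. We call the members of $\cC_d\cap\cR$ \emph{regular}.

\begin{lemma}\label{lem:approx}
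Every $f\in\cC_d$ has a decreasing profile. Moreover, there are regular densities $f_m$ and constants $C_m\to1$ such that $f_m\leq C_mf$ and $f_m\to f$ pointwise on $\R^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $F$ be the profile of $f$. Every supporting line of the convex function $\log F$ has negative slope, since $f$ is integrable. In particular $F$ decreases. Let $\ell_1,\ell_2,\ldots$ be supporting lines at a dense sequence of points of $(0,\infty)$, so that $\sup_j\ell_j=\log F$, and put
$$G_m=\Big(\sum_{j=1}^me^{m\ell_j}\Big)^{1/m}.$$
The function $\log G_m$ is smooth and convex on $[0,\infty)$, and its derivatives of positive order are bounded. Also
$$\max_{j\leq m}e^{\ell_j}\leq G_m\leq m^{1/m}\max_{j\leq m}e^{\ell_j}\leq m^{1/m}F.$$
Hence $G_m$ and its derivatives decay exponentially, and $G_m\to F$ pointwise. By dominated convergence $\int G_m(|x|^2/2)\diff x\to1$, so it remains only to normalize.
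\end{proof}

For $f\in\cR$ with profile $F$, define $Jf\in\cR$ to be the function with profile $s\mapsto\int_s^\infty F$. Equivalently, $Jf$ vanishes at infinity and
\begin{equation}\label{eq:gradJ}
\nabla(Jf)(x)=-xf(x).
\end{equation}
The operator $J$ multiplies a radial Gaussian density by the variance of its coordinates, so it can stand in for the missing factor $Y^2$. Since $x(f*g)=(xf)*g+f*(xg)$, formula \eqref{eq:gradJ} gives the Leibniz rule
\begin{equation}\label{eq:leibniz}
J(f*g)=Jf*g+f*Jg,\qquad f,g\in\cR.
\end{equation}

In place of Gaussian densities we use the kernels
$$k_r(x)=\big(r-|x|^2/2\big)_+,\qquad r>0.$$
We shall need the standard fact that a convolution of nonnegative radial functions with nonincreasing profiles is again of this type. Indeed, such functions are mixtures of indicators of centered balls, and the volume of the intersection of two balls is a nonincreasing function of the distance between their centers.

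\begin{lemma}\label{lem:kernel}
For all $r_1,\ldots,r_n>0$, the profile of $k_{r_1}*\cdots*k_{r_n}$ is convex.
\end{lemma}

\begin{proof}
For a radial function $u$ on $\R^d\times\R^2$ with profile $U$, let $\Pi u(x)=\int_{\R^2}u(x,y)\diff y$. By polar coordinates in $\R^2$, the profile of $\Pi u$ is $s\mapsto2\pi\int_s^\infty U$, which is convex if $U$ is nonincreasing. The same formula shows that $k_r=\Pi u_r$, where $u_r$ has profile $\frac1{2\pi}{\bf 1}_{[0,r]}$. By Fubini's theorem,
$$k_{r_1}*\cdots*k_{r_n}=\Pi(u_{r_1}*\cdots*u_{r_n}),$$
and the convolution on the right has a nonincreasing profile.
\end{proof}

Unimodality and the addition of two dimensions are familiar tools in the study of Khintchine inequalities, see \cite{LO95} and \cite{KK01}. We combine them with the following positivity principle. For Gaussian mixtures $Y_iZ_i$, the function $w$ below is the density of $\sum_iY_iZ_i$ under the weight $(c_0+\sum_ic_iY_i^2)^2$, and the conclusion just reflects the fact that this weight is nonnegative.

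\begin{proposition}\label{prop:key}
Let $f_1,\ldots,f_n$ be regular densities and let $c_0,c_1,\ldots,c_n\in\R$. Then the function
\begin{equation}\label{eq:w}
w=\sum_{j,l=0}^nc_jc_l\,\big(J^{\delta_{1j}+\delta_{1l}}f_1\big)*\cdots*\big(J^{\delta_{nj}+\delta_{nl}}f_n\big)\in\cR
\end{equation}
has a convex profile. Here $\delta_{ij}$ is the Kronecker symbol.
\end{proposition}

\begin{proof}
If $g\in\cR$ has profile $G$, then Taylor's formula gives $g=\int_0^\infty G''(r)k_r\diff r$. Let $F_i$ be the profile of $f_i$. The second derivatives of the profiles of $f_i$, $Jf_i$ and $J^2f_i$ are $F_i''$, $-F_i'$ and $F_i$ respectively. Therefore, for $a,b\in\{0,1\}$,
\begin{equation}\label{eq:matrix}
J^{a+b}f_i=\int_0^\infty A_i(r)_{a,b}\,k_r\diff r,\qquad\text{where}\quad A_i=\begin{pmatrix}F_i''&-F_i'\\-F_i'&F_i\end{pmatrix}
\end{equation}
has its rows and columns indexed by $\{0,1\}$. The log-convexity of $F_i$ says precisely that $A_i(r)$ is positive semidefinite for every $r$. Substituting \eqref{eq:matrix} into \eqref{eq:w}, we obtain
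$$w=\int_{(0,\infty)^n}q(r)\,k_{r_1}*\cdots*k_{r_n}\diff r,\qquad q(r)=\sum_{j,l=0}^nc_jc_l\prod_{i=1}^nA_i(r_i)_{\delta_{ij},\delta_{il}}.$$
Fubini's theorem applies because $\|k_r\|_1$ and $\|k_r\|_\infty$ grow polynomially in $r$, while the entries of $A_i$ decrease rapidly. The matrix of the quadratic form $c\mapsto q(r)$ is a principal submatrix of the positive semidefinite matrix $A_1(r_1)\otimes\cdots\otimes A_n(r_n)$. Hence $q\geq0$, and Lemma \ref{lem:kernel} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
Suppose first that $f,g$ are regular, and let $H>0$ be the profile of $f*g$. Apply Proposition \ref{prop:key} with $n=2$, $c_0=1$ and $c_1=c_2=c$. By \eqref{eq:leibniz},
$$w=f*g+2cJ(f*g)+c^2J^2(f*g).$$
Thus $H''-2cH'+c^2H\geq0$ for every $c\in\R$. This means that $(H')^2\leq HH''$, so $H$ is log-convex.

Now let $f,g\in\cC_d$ be arbitrary and let $x\neq0$. For every $y$, one of $|y|$ and $|x-y|$ is at least $|x|/2$. Hence $0<(f*g)(x)\leq f(x/2)+g(x/2)<\infty$. If $f_m,g_m$ are given by Lemma \ref{lem:approx}, then $(f_m*g_m)(x)\to(f*g)(x)$ by dominated convergence. Log-convexity of the profiles passes to this limit.
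\end{proof}

\section{Moment and entropy comparison}\label{sec:3}

Let $X_1,\ldots,X_n\in\cC_d$ be independent, and denote by $p_t$ the density of $S_t$, $t\in\Omega_n$. Approximate the density of each $X_i$ as in Lemma \ref{lem:approx}, using the same approximations for equal densities, and let $p_{t,m}$ be the density of the resulting weighted sum. Dominated convergence in the convolution integral shows that
\begin{equation}\label{eq:approx}
p_{t,m}\leq C_m'\,p_t\quad\text{and}\quad p_{t,m}\to p_t\quad\text{almost everywhere},
\end{equation}
where $C_m'\to1$. In particular $p_{t,m}\to p_t$ in $L_1$.

Let $\cT$ be the set of test functions
$$\varphi(s)=\int_0^\infty(r-s)_+\,\rho(r)\diff r,\qquad 0\leq\rho\in C_c^\infty(0,\infty).$$
To each $\varphi\in\cT$ we attach
\begin{equation}\label{eq:psitheta}
\psi(x)=\varphi(|x|^2/2)\qquad\text{and}\qquad\theta(s)=s^{d/2+1}\varphi''(s).
\end{equation}
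Then $\psi\in C_c^\infty(\R^d)$, and $\theta$ ranges over all nonnegative functions in $C_c^\infty(0,\infty)$. The Laplacian acts on profiles by
$$\mathcal LU=2sU''+dU'=2s^{1-d/2}(s^{d/2}U')'.$$
The first expression gives $(\mathcal L\varphi)'=2s^{-d/2}\theta'$, and then the second gives $\mathcal L^2\varphi$. We record the outcome as
\begin{equation}\label{eq:three}
s^2\varphi''=s^{1-d/2}\theta,\qquad\tfrac12s(\mathcal L\varphi)'=s^{1-d/2}\theta',\qquad\tfrac14\mathcal L^2\varphi=s^{1-d/2}\theta''.
\end{equation}
The common factor $s^{1-d/2}$ cancels the weight in the polar coordinates formula
\begin{equation}\label{eq:polar}
\int_{\R^d}U(|x|^2/2)\diff x=\omega_d\int_0^\infty U(s)s^{d/2-1}\diff s,\qquad\omega_d=\frac{(2\pi)^{d/2}}{\Gamma(d/2)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Assume first that the densities $f_i$ of the $X_i$ are regular and that $\varphi\in\cT$. We show that the Hessian of $t\mapsto\E\psi(S_t)$ is positive semidefinite on $(0,\infty)^n$. Dilations preserve regularity, so it suffices to do this at $t=(1,\ldots,1)$.

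Write $\widehat{f_i}(\xi)=\int e^{-\mathrm i\langle x,\xi\rangle}f_i(x)\diff x=\Phi_i(\sigma)$, where $\sigma=|\xi|^2/2$. By \eqref{eq:gradJ}, the Fourier transforms of $Jf_i$ and $J^2f_i$ are $-\Phi_i'(\sigma)$ and $\Phi_i''(\sigma)$. Fix $c=(c_1,\ldots,c_n)\in\R^n$, and let $w$ be given by \eqref{eq:w} with $c_0=0$. Then
$$\frac{\diff^2}{\diff\tau^2}\Big|_{\tau=0}\widehat{p_{t+\tau c}}(\xi)=\frac{\diff^2}{\diff\tau^2}\Big|_{\tau=0}\prod_{i=1}^n\Phi_i\big((1+\tau c_i)\sigma\big)=\sigma^2\widehat w(\xi)=\tfrac14|\xi|^4\widehat w(\xi).$$
All functions here are Schwartz, so we may differentiate Parseval's identity under the integral sign. If $W$ is the profile of $w$, then \eqref{eq:three} and \eqref{eq:polar} give
$$\frac{\diff^2}{\diff\tau^2}\Big|_{\tau=0}\E\psi(S_{t+\tau c})=\frac14\int_{\R^d}w\,\Delta^2\psi=\omega_d\int_0^\infty W\theta''=\omega_d\int_0^\infty W''\theta.$$
The last integral is nonnegative by Proposition \ref{prop:key}.

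Convexity extends to $\Omega_n$ by continuity, and then to arbitrary $X_i\in\cC_d$ by \eqref{eq:approx}. It holds for $\varphi(s)=(r-s)_+$, $r>0$, because this function is a uniform limit of members of $\cT$. It then holds for $\varphi(s)=(s-r)_+=s-r+(r-s)_+$, $r\geq0$, because $\E|S_t|^2=\sum_it_i\E|X_i|^2$, with the convention $0\cdot\infty=0$. Finally, every nonnegative convex function on $(0,\infty)$ can be written as
$$\varphi(s)=\inf\varphi+\int_{(0,\infty)}(r-s)_+\diff\mu(r)+\int_{[0,\infty)}(s-r)_+\diff\nu(r)$$
with nonnegative measures $\mu,\nu$. Tonelli's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:khin}]
Let $\varphi\geq0$ be convex on $(0,\infty)$ and put $u(x)=\varphi(|x|^2/2)$. By Theorem \ref{thm:convex} and permutation invariance, $t\preceq t'$ implies $\E u(S_t)\leq\E u(S_{t'})$. Let $V_m$ be the sum of $m$ independent copies of $X_1$, divided by $\sqrt m$. Padding $t$ with zeros, we get
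\begin{equation}\label{eq:Vm}
\E u(V_m)\leq\E u(S_t)\leq\E u(X_1)\qquad\text{for } m\geq n\text{ and }\textstyle\sum_it_i=1.
\end{equation}
If the variance is finite, the central limit theorem and Fatou's lemma give $\E u(G)\leq\E u(S_t)$. For $p\in(-d,0)\cup[2,\infty)$ take $u(x)=|x|^p$. For $p\in(0,2)$ take $u(x)=M-\min\{|x|^p,M\}$, cancel the constant $M$ and let $M\to\infty$. This proves all the inequalities.

The bound $\E|X_1|^p$ is attained. For the other bound it suffices to know that the variables $|V_m|^p$ are uniformly integrable. For $p\in(0,2)$ this follows from the boundedness of their second moments $\E|V_m|^2$. For the remaining $p$ it follows from \eqref{eq:Vm} with $u(x)=(|x|^p-M)_+$.
\end{proof}

We turn to entropy. Theorems \ref{thm:closure} and \ref{thm:convex} provide the two facts for which the mixture representation was used in \cite{ENT18} and \cite{EG24}. With these in hand, the regular case follows from the variational argument of those papers, an earlier form of which is due to Yu \cite{Yu08}.

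\begin{proof}[Proof of Theorem \ref{thm:entropy} and Corollary \ref{cor:entropy}]
Assume first that the densities are regular, so that all the entropies are finite. Let $t=(1-\lambda)t'+\lambda t''$, where $t',t''\in\Omega_n$ and $\lambda\in(0,1)$. By Theorem \ref{thm:closure}, the profile $P_t$ of $p_t$ is log-convex.

Let $\alpha=1$. The function $\log P_t$ is bounded above and becomes nonnegative after subtracting a supporting line. Since $\E|S_t|^2$ is finite and linear in $t$, Theorem \ref{thm:convex} applies to $\log P_t$. Together with the nonnegativity of relative entropy, it gives
\begin{align*}
-h_1(S_t)=\E\log p_t(S_t)&\leq(1-\lambda)\E\log p_t(S_{t'})+\lambda\E\log p_t(S_{t''})\\
&\leq-(1-\lambda)h_1(S_{t'})-\lambda h_1(S_{t''}).
\end{align*}
Let $1<\alpha<\infty$. The function $P_t^{\alpha-1}$ is convex, so Theorem \ref{thm:convex} and H\"older's inequality give
\begin{align*}
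\|p_t\|_\alpha^\alpha=\E\,p_t^{\alpha-1}(S_t)&\leq(1-\lambda)\int p_t^{\alpha-1}p_{t'}+\lambda\int p_t^{\alpha-1}p_{t''}\\
&\leq\|p_t\|_\alpha^{\alpha-1}\big((1-\lambda)\|p_{t'}\|_\alpha+\lambda\|p_{t''}\|_\alpha\big).
\end{align*}
Thus $t\mapsto\|p_t\|_\alpha$ is convex. Letting $\alpha\to\infty$, we get the same for $\alpha=\infty$.

In all cases the positive function $N(t)=N_\alpha(S_t)$ has convex superlevel sets, and it is homogeneous of degree one. The point $(t'+t'')/(N(t')+N(t''))$ is a convex combination of $t'/N(t')$ and $t''/N(t'')$, at both of which $N$ equals $1$. Hence $N(t'+t'')\geq N(t')+N(t'')$. This gives concavity and \eqref{eq:epi}. In the i.i.d.\ case $N$ is permutation invariant, and \eqref{eq:schur} follows.

To remove the regularity assumption, it is enough to show that the entropy of $p_{t,m}$ converges in $[-\infty,\infty]$ to that of $p_t$ whenever the latter exists. For $\alpha\in(1,\infty]$, the two parts of \eqref{eq:approx} give $\limsup_m\|p_{t,m}\|_\alpha\leq\|p_t\|_\alpha\leq\liminf_m\|p_{t,m}\|_\alpha$. For $\alpha=1$, let $\eta_+(v)$ and $\eta_-(v)$ be the positive and negative parts of $v\log v$. If $0\leq v'\leq2v$, then
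$$\eta_\pm(v')\leq2\eta_\pm(v)+2v.$$
For $\eta_+$ this follows from monotonicity. For $\eta_-$ it follows from monotonicity on $[0,1/e]$ if $2v\leq1/e$, and from $\eta_-\leq1/e$ otherwise. Since $p_{t,m}\leq2p_t$ for large $m$, we conclude that $\int\eta_\pm(p_{t,m})\to\int\eta_\pm(p_t)$, by dominated convergence if the right-hand side is finite and by Fatou's lemma if it is not.
\end{proof}

\section{Maximality of the class}\label{sec:4}

In this section $X$, $Z$ and $T_t$ are as in Theorem \ref{thm:max}, and $F$ is the profile of the density of $X$. It is locally integrable on $(0,\infty)$, and we are free to modify it on a null set. For $\varphi\in\cT$, with $\psi$ and $\theta$ as in \eqref{eq:psitheta}, put
$$g_\varphi(t)=\E\psi\big(\sqrt{t_1}X+\sqrt{t_2}Z\big),\qquad t\in(0,\infty)\times[0,\infty).$$

\begin{lemma}\label{lem:converse}
If $\tau\mapsto g_\varphi(1,\tau)$ is convex on $(0,1)$ for every $\varphi\in\cT$, then $F$ is convex and nonincreasing. If $g_\varphi$ is convex on $(0,\infty)^2$ for every $\varphi\in\cT$, then $X\in\cC_d$.
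\end{lemma}

\begin{proof}
The functions $\psi_\tau(x)=\E\psi(x+\sqrt\tau Z)$, $\tau\geq0$, form a smooth curve in the Schwartz space, with $\partial_\tau\psi_\tau=\frac12\Delta\psi_\tau$. Consequently every derivative of $\psi_{t_2}(\sqrt{t_1}x)$ with respect to $t$ is bounded in $x$, locally uniformly in $t\in(0,\infty)\times[0,\infty)$. So $g_\varphi$ is smooth up to $t_2=0$, and we may differentiate under the expectation. At the point $(1,0)$, the derivatives $\partial_1^2g_\varphi$, $\partial_1\partial_2g_\varphi$ and $\partial_2^2g_\varphi$ are the expectations of the three expressions in \eqref{eq:three} at $s=|X|^2/2$. By \eqref{eq:polar},
\begin{equation}\label{eq:hessian}
\operatorname{Hess}g_\varphi(1,0)=\omega_d\int_0^\infty\begin{pmatrix}\theta&\theta'\\\theta'&\theta''\end{pmatrix}F\diff s.
\end{equation}

Under the first assumption, $\int\theta''F\geq0$ for all nonnegative $\theta\in C_c^\infty(0,\infty)$. Hence $F$ agrees almost everywhere with a convex function, which we take as $F$ from now on. This function is nonincreasing because the density is integrable.

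Under the second assumption, the matrix \eqref{eq:hessian} is positive semidefinite, so $\int(\theta''+2\beta\theta'+\beta^2\theta)F\geq0$ for every $\beta\in\R$. For $\theta=e^{-\beta s}\chi$ this reads $\int\chi''e^{-\beta s}F\geq0$, where $\chi\geq0$ is an arbitrary test function. Thus the continuous function $e^{-\beta s}F(s)$ is convex for every $\beta$. We finish with the classical argument that this implies log-convexity. For distinct $a,b>0$,
$$F\Big(\frac{a+b}2\Big)\leq\inf_{\beta\in\R}\frac{e^{\beta(b-a)/2}F(a)+e^{-\beta(b-a)/2}F(b)}2=\sqrt{F(a)F(b)}.$$
If $F(a)=0$ for some $a$, then $F$ vanishes on $(a/2,\infty)$ and, by iteration, everywhere, which is impossible. So $F$ is positive and log-convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
The equivalence of (i) and (iv) follows from Theorem \ref{thm:convex} and Lemma \ref{lem:converse}. Theorem \ref{thm:entropy} shows that (i) implies (ii), since the logarithm of a positive concave function is concave. Letting $\alpha\to\infty$ shows that (ii) implies (iii). We now assume (iii) and prove (i) in three steps.

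\smallskip
\noindent\emph{Step 1. If $u$ is a bounded continuous radial function with a convex profile, then
$$M_u(t)=\sup_{y\in\R^d}\E\,u(y+T_t)$$
is convex on $(0,\infty)^2$.}
For $\e,\delta>0$, let $R$ have density proportional to $\exp(\e u(x)-\delta|x|^2)$. This density is bounded, continuous and belongs to $\cC_d$. By (iii) and the symmetry of $T_t$, the function
$$t\longmapsto\log\sup_y\E\exp\big(\e u(y+T_t)-\delta|y+T_t|^2\big)$$
is convex. As $\delta\downarrow0$ it increases to $\log\sup_y\E e^{\e u(y+T_t)}$, which equals $\e M_u(t)+O(\e^2)$ because $u$ is bounded. Divide by $\e$ and let $\e\to0$.

\smallskip
\noindent\emph{Step 2. The profile $F$ is nonincreasing.}
We add to $\psi$ a wide bump, which forces the supremum to be attained at $y=0$. Write $\|v\|_*=\sup|v|+\sup\|\operatorname{Hess}v\|_{\mathrm{op}}$. Every even $C^2$ function $v$ satisfies
\begin{equation}\label{eq:even}
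|v(y)-v(0)|\leq2\|v\|_*\min\{|y|^2,1\}.
\end{equation}
Let $b(x)=e^{-|x|^2/2}$, and consider $t=(1,\tau)$ with $\tau\in(0,1)$. The even function
$$v_K(y)=\E\,b\big(y+T_t/\sqrt K\big)-b(y)$$
satisfies $\|v_K\|_*\to0$ as $K\to\infty$, uniformly in $\tau$. Indeed, $b$ and its Hessian are bounded and Lipschitz, and $\E\min\{1,(|X|+|Z|)/\sqrt K\}\to0$. Put $b_K(x)=Kb(x/\sqrt K)$. Since $1-b(y)\geq\frac13\min\{|y|^2,1\}$, applying \eqref{eq:even} to $v_K$ shows that for all large $K$,
\begin{equation}\label{eq:bump}
\E\,b_K(T_t)-\E\,b_K(y+T_t)\geq\tfrac14\min\{|y|^2,K\},\qquad y\in\R^d,\ \tau\in(0,1).
\end{equation}

Take $\varphi\in\cT$. After multiplying it by a positive constant, we may assume that $\|\psi\|_*\leq\frac18$. Let $u=\psi+b_K$, a bounded continuous function with a convex profile. By \eqref{eq:bump}, and by \eqref{eq:even} applied to $y\mapsto\E\psi(y+T_t)$, the supremum defining $M_u(1,\tau)$ is attained at $y=0$. So, by Step 1, the function
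$$\tau\longmapsto g_\varphi(1,\tau)+\E\,b_K(X+\sqrt\tau Z)$$
is convex on $(0,1)$. The second derivative of its last term is $\frac14\E\Delta^2b_K(X+\sqrt\tau Z)$, which is at most $\|\Delta^2b\|_\infty/(4K)$ in absolute value. Letting $K\to\infty$, we find that $g_\varphi(1,\cdot)$ is convex on $(0,1)$. The claim follows from the first part of Lemma \ref{lem:converse}.

\smallskip
\noindent\emph{Step 3. Conclusion.}
Let $\varphi\in\cT$ and $t\in(0,\infty)^2$. By Step 2, the function $y\mapsto\E\psi(y+T_t)$ is a convolution of three nonnegative radial functions with nonincreasing profiles, so its maximum is at the origin. Therefore $g_\varphi=M_\psi$, which is convex by Step 1. The second part of Lemma \ref{lem:converse} gives $X\in\cC_d$.
\end{proof}

From now on, $\gamma_v$ denotes the centered Gaussian density of variance $v$ on the line.

\begin{remark}\label{rem:alpha}
For each $\alpha\in(0,1)$, the implication \eqref{eq:schur} fails for some Gaussian mixture. This is the effect of kurtosis on R\'enyi entropy near the Gaussian law (compare the expansions in \cite{BM19}), and it can be checked directly. Let $X_1,X_2$ be i.i.d.\ with density $f_\e=\frac12(\gamma_{1-\e}+\gamma_{1+\e})$. Then $(X_1+X_2)/\sqrt2$ has density $\frac12(f_\e+\gamma_1)$. For $|\e|\leq\frac12$ we have $|\partial_\e^kf_\e|\leq C_k(1+x^2)^kf_\e$ and $f_\e\leq2\gamma_2$, which justifies Taylor expansion under the integral sign. Since $\partial_v\gamma_v=\frac12\gamma_v''$, we get
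$$\int f_\e^\alpha-\int\Big(\frac{f_\e+\gamma_1}2\Big)^\alpha=\frac{\alpha\e^2}{16}\int(x^4-6x^2+3)\gamma_1^\alpha+o(\e^2)=\frac{3(1-\alpha)^2\e^2}{16\alpha}\int\gamma_1^\alpha+o(\e^2).$$
Hence $h_\alpha(X_1)>h_\alpha\big((X_1+X_2)/\sqrt2\big)$ for small $\e>0$.
\end{remark}

\section{Fisher information}\label{sec:5}

We write $I(g)=\int(g')^2/g$ for any smooth positive function $g$ on the line, whatever its mass.

\begin{proof}[Proof of Theorem \ref{thm:fisher}]
Set $\gamma_\infty=0$. For $c$ in the compact space $[0,\infty]^n$ define
$$g_c=2^{-n}\sum_{A\subseteq\{1,\ldots,n\}}\gamma_{v_A},\qquad v_A=1+\sum_{i\in A}c_i,\qquad\Psi(c)=I(g_c).$$
Note that $g_c\geq2^{-n}\gamma_1>0$. If $\sum_it_i=1$, then $S_t$ has density $g_{Lt}$, so $I(S_t)=\Psi(Lt)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\frac{g_c'(x)^2}{g_c(x)}\leq2^{-n}\sum_A\frac{x^2}{v_A^2}\gamma_{v_A}(x).
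\end{equation}
For fixed $x$, both sides are continuous in $c\in[0,\infty]^n$. So is the integral of the right-hand side, which equals $2^{-n}\sum_Av_A^{-1}$. By the generalized dominated convergence theorem, $\Psi$ is continuous on $[0,\infty]^n$. In particular, minimizers $t^{(L)}$ exist.

Suppose that the assertion is false. Then, along a sequence $L\to\infty$, the points $t^{(L)}$ converge to a vector with at least two positive coordinates, say the first two. Passing to a subsequence, we may assume that $Lt^{(L)}\to c\in[0,\infty]^n$, where $c_1=c_2=\infty$. For $K\geq1$ let $c^K=(\infty,K,c_3,\ldots,c_n)$. This point is a limit, as $L\to\infty$, of nonnegative vectors with coordinate sum $L$: truncate the coordinates $2,\ldots,n$ at $\sqrt L$ and put the remainder in the first one. By minimality and continuity,
\begin{equation}\label{eq:minimal}
\Psi(c)\leq\Psi(c^K)\qquad\text{for every }K\geq1.
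\end{equation}

Put $g=g_c$ and $w=g*\gamma_K$. Separating the sets $A$ according to whether they contain $2$, we see that $g_{c^K}=g+w$. Expanding the square gives
\begin{equation}\label{eq:deficit}
I(g+w)=I(g)+I(w)-\int_\R\frac{gw}{g+w}\Big(\frac{g'}g-\frac{w'}w\Big)^2.
\end{equation}
The function $w$ is a positive combination of centered Gaussian densities with variances at least $K$, and its mass is at most one. Hence $I(w)\leq1/K$, as in \eqref{eq:CS}, and $|w'/w|\leq2/K$ on $[1,2]$. The function $g$ is a fixed nonzero finite positive combination of centered Gaussian densities. So $g$ and $|g'/g|$ are bounded away from zero on $[1,2]$, and $\sqrt K\,w$ converges there uniformly to a positive constant as $K\to\infty$. It follows that the integral in \eqref{eq:deficit} is at least $\kappa/\sqrt K$ for some $\kappa>0$ and all large $K$. For such $K$,
$$\Psi(c^K)\leq\Psi(c)+\frac1K-\frac\kappa{\sqrt K},$$
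which contradicts \eqref{eq:minimal} once $K>\kappa^{-2}$.
\end{proof}

\end{document}
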